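\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title[Quasi-greedy bases without democracy]{Quasi-greedy bases in superreflexive spaces: Lorentz embeddings and duality without democracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
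\subjclass[2020]{46B15, 41A65, 46B07, 42C10}

\begin{document}

\begin{abstract}
We prove that the greedy sums with respect to a quasi-greedy basis of a superreflexive space have bounded $q$-variation for some $q<\infty$. It follows that the coefficients lie in the Lorentz space $d_q(\varphi_l)$ built on the lower democracy function, which solves a problem of Albiac, Ansorena and Temlyakov. Both estimates characterize superreflexivity. For almost-greedy bases the embedding was known, by passing to the dual basis. We use weights to show that, without democracy, quasi-greediness does not pass to the dual basis in $\ell_p$ or $L_p$, $1<p<\infty$, $p\ne2$. In fact, the set of exponents $p$ for which an orthonormal system is quasi-greedy in $L_p$ can be any $F_\sigma$ subset of $(1,\infty)$ containing $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is the greedy algorithm for bases which satisfy no democracy condition. Let $\X$ be a real or complex Banach space. By a \textbf{basis} of $\X$ we mean a sequence $\B=(e_n)$ in $\X$, together with a \textbf{dual basis} $(e_n^*)$ in $\X^*$, such that
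\begin{enumerate}
\item[B1)] $e_m^*(e_n)=\delta_{mn}$ for all $m$ and $n$,
\item[B2)] the linear span of $\B$ is dense in $\X$,
\item[B3)] $\sup_n\|e_n\|<\infty$ and $\sup_n\|e_n^*\|<\infty$.
\end{enumerate}
Thus the \textbf{coefficient transform} $x\mapsto(e_n^*(x))_n$ takes values in $c_0$. Our positive results hold in this generality, while all our counterexamples are Schauder bases.

Put $\supp(x)=\{n:e_n^*(x)\neq0\}$ and $\Lambda_t(x)=\{n:|e_n^*(x)|>t\}$. For a finite set $A$ and scalars $\varepsilon_n$ of modulus one, let
$$
P_Ax=\sum_{n\in A}e_n^*(x)e_n,\qquad \one_{\varepsilon A}=\sum_{n\in A}\varepsilon_ne_n,\qquad
\kappa(A)=\sup_{|a_n|\le1}\Big\|\sum_{n\in A}a_ne_n\Big\|.
$$
The set function $\kappa$ is monotone and subadditive. A \textbf{weight} is a family $w=(w_n)$ of positive numbers, and $w(A)=\sum_{n\in A}w_n$. The symbols $\lesssim$ and $\approx$ stand for one-sided and two-sided inequalities up to constants, and $p'=p/(p-1)$.

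A \textbf{greedy ordering} of $x$ is an enumeration $\pi(1),\pi(2),\dots$ of $\supp(x)$ along which the moduli of the coefficients do not increase. It produces the \textbf{greedy sums}
$$
\G_m(x)=P_{A_m(x)}x,\qquad A_m(x)=\{\pi(j):j\le m\}.
$$
A finite set $A$, possibly empty, is a \textbf{greedy set} of $x$ if $|e_n^*(x)|\ge|e_m^*(x)|$ whenever $n\in A$ and $m\notin A$. If $A\subset B$ are greedy sets of $x$, we call $B\setminus A$ a \textbf{slice} of $x$. A nonempty finite set $E\subset\supp(x)$ is a slice provided that no coefficient outside $E$ has modulus strictly between $\alpha=\min_{n\in E}|e_n^*(x)|$ and $\beta=\max_{n\in E}|e_n^*(x)|$. Indeed, one takes $A=\{n\notin E:|e_n^*(x)|\ge\beta\}$ and $B=A\cup E$.

The next notion is due to S. V. Konyagin and V. N. Temlyakov \cite{KT}.

\begin{defn}
The basis $\B$ is \textbf{quasi-greedy} if, for some $K\ge1$,
\begin{equation}\label{e:qg}
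\|P_Ex\|\le K\|x\|\quad\text{for all $x\in\X$ and all slices $E$ of $x$}.
\end{equation}
In this case $\B$ is called $K$-quasi-greedy.
\end{defn}

The usual definition asks for \eqref{e:qg} on greedy sets only, which changes $K$ by a factor of at most $2$. By a theorem of P. Wojtaszczyk \cite{Woj}, these are exactly the bases for which $\G_m(x)\to x$ for every $x$. For a Schauder basis it is enough to test \eqref{e:qg} on finite linear combinations, since a slice of $x$ is a slice of all sufficiently long partial sums of $x$.

A basis is \textbf{democratic} if $\|\sum_{n\in A}e_n\|\lesssim\|\sum_{n\in B}e_n\|$ for $|A|\le|B|$. The bases which are both quasi-greedy and democratic are the \textbf{almost-greedy} bases of S. J. Dilworth, N. J. Kalton, D. Kutzarova and V. N. Temlyakov \cite{DKKT}.

\begin{defn}
The \textbf{lower $w$-democracy function} of $\B$ is
$$
\varphi_l^w(\tau)=\inf\{\|\one_{\varepsilon A}\|:\ A\text{ finite},\ w(A)\ge\tau,\ |\varepsilon_n|=1\},\qquad\tau\ge0 .
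$$
For $w\equiv1$ we write $\varphi_l$. The \textbf{Lorentz space} $d_q(\varphi_l)$ consists of the sequences $a\in c_0$ such that the nonincreasing rearrangement $(b_n)$ of $(|a_n|)$ satisfies
$$
\|a\|_{d_q(\varphi_l)}=\Big(\sum_{n\ge1}\big(b_n\varphi_l(n)\big)^q\,\frac{\varphi_l(n)-\varphi_l(n-1)}{\varphi_l(n)}\Big)^{1/q}<\infty .
$$
\end{defn}

The coefficients with respect to any quasi-greedy basis obey the weak-type estimate $\sup_nb_n\varphi_l(n)\lesssim\|x\|$, which corresponds to $q=\infty$. One expects more in superreflexive spaces. There, by the theorem of V. I. Gurari\u{\i} and N. I. Gurari\u{\i} \cite{GG} and R. C. James \cite{J2}, the coefficients with respect to a semi-normalized Schauder basis lie in some $\ell_q$ with $q<\infty$. J. L. Ansorena, G. Bello and P. Wojtaszczyk \cite{ABW} obtained the embedding into some $d_q(\varphi_l)$, $q<\infty$, for almost-greedy bases. The embedding is also known for unconditional bases, by a result of F. Albiac and J. L. Ansorena quoted in \cite[Section 5]{AAT}. The general case appears in the list of open problems of F. Albiac, J. L. Ansorena and V. N. Temlyakov.

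\medskip
\noindent\textbf{Problem} (\cite[Problem 7]{AAT}). \emph{If $\B$ is a quasi-greedy basis of a superreflexive space $\X$, does the coefficient transform map $\X$ boundedly into $d_q(\varphi_l)$ for some $q<\infty$?}
\medskip

We show that it does. The embedding is a consequence of a stronger inequality, in which no democracy function appears:
$$
\sup_{m_0<m_1<\cdots}\Big(\sum_{j\ge1}\|\G_{m_j}(x)-\G_{m_{j-1}}(x)\|^q\Big)^{1/q}\lesssim\|x\| .
$$

The proof in \cite{ABW} applies an upper estimate to the dual basis. This is possible because, in a space of nontrivial type, the dual of an almost-greedy basis is almost-greedy \cite{DKKT}. It is then natural to ask whether quasi-greediness alone passes to the dual basis in superreflexive spaces, or at least in $L_p$. It does in Hilbert space, where quasi-greedy bases are democratic \cite{Woj}. S. J. Dilworth and D. Mitra \cite{DM} found a counterexample in $\ell_1$, but to our knowledge none was available in a superreflexive space. We give counterexamples in $\ell_p$ and $L_p$ for every $p\in(1,\infty)\setminus\{2\}$, and we show that quasi-greediness of normalized orthonormal systems does not interpolate either.

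Two ideas come from the work of P. M. Bern\'a, S. J. Dilworth, D. Kutzarova, T. Oikhberg and B. Wallis \cite{BDKOW} on the weighted Property (A). The first, which goes back to \cite{BBG}, is to write a truncation as an average of greedy projections. It never counts indices, so it survives the loss of democracy, and we combine it with James's description of superreflexivity by convex hulls. The second, which builds on \cite{KPT}, is to measure sets by a weight instead of by cardinality, as in the Rosenthal--Woo spaces of \cite[Section 5]{BDKOW}. We insert a weight into the construction of quasi-greedy bases due to Dilworth, Kalton and Kutzarova \cite{DKK}. A basis and its dual then see the same blocks at different scales.

Section \ref{s:variation} contains the solution of the Problem (Theorems \ref{t:variation} and \ref{t:lorentz}) and the statement of its converse (Theorem \ref{t:char}). Section \ref{s:weighted} presents the weighted construction and uses it to prove the converse. In Section \ref{s:Lp} we determine the sets of exponents for which an orthonormal system can be quasi-greedy (Theorem \ref{t:exponents}), and we obtain the counterexamples to duality (Theorem \ref{t:dual}). Some questions are listed in Section \ref{s:questions}, and three auxiliary lemmas are proved in Section \ref{s:appendix}. For standard facts about Banach spaces we refer to \cite{AK}.

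\section{Variation of greedy sums and Lorentz embeddings}\label{s:variation}

We begin with the statements.

\begin{thm}\label{t:variation}
Let $\X$ be superreflexive and let $K\ge1$. There is $q\in[2,\infty)$, depending only on $\X$ and $K$, such that every $K$-quasi-greedy basis of $\X$ satisfies
\begin{equation}\label{e:var}
\Big(\sum_{j\ge1}\|\G_{m_j}(x)-\G_{m_{j-1}}(x)\|^q\Big)^{1/q}\le C\|x\|
\end{equation}
with $C=3K$, for all $x\in\X$, all greedy orderings of $x$, and all integers $0\le m_0<m_1<\cdots$.
\end{thm}

\begin{thm}\label{t:lorentz}
Let $\B$ be a $K$-quasi-greedy basis which satisfies \eqref{e:var} for some $q\in[1,\infty)$ and some $C$. Let $x\in\X$.
\begin{itemize}
\item[a)] We have
$$
\|x\|_{(q)}:=\Big(\int_0^\infty\big(t\,\kappa(\Lambda_t(x))\big)^q\,\frac{dt}{t}\Big)^{1/q}\le16K^2C\|x\| .
$$
\item[b)] Let $w$ be any weight and $\pi$ a greedy ordering of $x$. Put $b_n=|e^*_{\pi(n)}(x)|$ and $\tau_n=\varphi_l^w\big(w(A_n(x))\big)$. Then
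$$
\Big(\sum_{n\ge1}(b_n\tau_n)^q\,\frac{\tau_n-\tau_{n-1}}{\tau_n}\Big)^{1/q}\le q^{1/q}\|x\|_{(q)} .
$$
\end{itemize}
In particular, for every quasi-greedy basis of a superreflexive space $\X$ there is $q<\infty$ such that the coefficient transform is bounded from $\X$ into $d_q(\varphi_l)$.
\end{thm}

Recall that $\Y$ is \textbf{crudely finitely representable} in $\X$ if the finite-dimensional subspaces of $\Y$ embed into $\X$ with uniformly bounded distortion.

\begin{thm}\label{t:char}
For a Banach space $\X$, the following are equivalent.
\begin{itemize}
\item[a)] $\X$ is superreflexive.
\item[b)] Each quasi-greedy basis of a space crudely finitely representable in $\X$ satisfies \eqref{e:var} for some $q\in[1,\infty)$ and some $C$.
\item[c)] For each such basis, the coefficient transform is bounded into $d_q(\varphi_l)$ for some $q<\infty$.
\end{itemize}
\end{thm}

Theorem \ref{t:char} is proved in Section \ref{s:weighted}. For Theorem \ref{t:variation}, fix a $K$-quasi-greedy basis of a superreflexive space $\X$, a vector $x$ and a greedy ordering $\pi$, and put $b_j=|e_{\pi(j)}^*(x)|$. In this section, an \emph{interval} is a nonempty finite interval of integers contained in the domain of $\pi$. For an interval $I$, set
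$$
x_I=P_{\pi(I)}x,\qquad\rho(I)=\max\{\|x_J\|:J\subset I\text{ an interval}\}.
$$
The function $\rho$ is positive and monotone, and $\rho(I)\le K\|x\|$ by \eqref{e:qg}. The main step is the following.

\begin{prop}\label{p:halving}
There is an integer $N\ge2$, depending only on $\X$ and $K$, with the following property. Among any $N$ pairwise disjoint subintervals of an interval $I$, there is one, say $L$, with $\rho(L)\le\rho(I)/2$.
\end{prop}

\begin{proof}
Let $n(\cdot)$ be the function given by Lemma \ref{l:james}, and set
$$
\theta=\frac1{4K},\qquad R=\frac{1+\theta}{\theta},\qquad n=n(\theta),\qquad M=n\Big(\frac1{2K^2R}\Big),\qquad N=n\cdot(M+1).
$$
Normalize so that $\rho(I)=1$, and suppose that $I$ has $N$ disjoint subintervals on each of which $\rho>1/2$. After enlarging them, we may assume that they partition $I$. Join them, from left to right, into intervals $H_1,\dots,H_n$, each made of $M+1$ of them.

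The partial sums of $x_{H_1},\dots,x_{H_n}$ have norm at most $\rho(I)=1$. By Lemma \ref{l:james}, there are $c_1,\dots,c_n\in[0,1]$ and an index $k$ with $c_k=1$ and $\|\sum_ic_ix_{H_i}\|<\theta$. Hence
$$
y=\sum_{i=1}^n(c_i+\theta)x_{H_i}\quad\text{satisfies}\quad\|y\|<2\theta .
$$
Let $L_1,\dots,L_{M+1}$ be the intervals which form $H_k$, from left to right. Put $\beta=\max_{j\in H_k}b_j$ and $\alpha=\max_{j\in L_{M+1}}b_j$.

\smallskip
\underline{\textbf{Case 1:}} $\beta\ge R\alpha$. Choose an interval $J\subset L_{M+1}$ with $\|x_J\|>1/2$. We claim that $\pi(J)$ is a slice of $y$. Write $b_j'=|e_{\pi(j)}^*(y)|$, so that $b_j'=(1+\theta)b_j$ for $j\in H_k$. If $j\in H_i$ with $i<k$, then
$$
b_j'\ge\theta\beta\ge(1+\theta)\alpha\ge\max_{l\in J}b_l' .
$$
If $j\in H_k$ precedes $J$, then $b_j'\ge\max_{l\in J}b_l'$ because $(b_j)$ is nonincreasing. If $j\in I$ follows $J$, then $b_j'\le(1+\theta)b_j\le\min_{l\in J}b_l'$. The remaining coefficients of $y$ outside $\pi(J)$ vanish, and the claim follows. Therefore
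$$
\tfrac12<(1+\theta)\|x_J\|=\|P_{\pi(J)}y\|\le K\|y\|<2K\theta=\tfrac12,
$$
which is impossible.

\smallskip
\underline{\textbf{Case 2:}} $\beta<R\alpha$. Now $\alpha\le b_j\le R\alpha$ for all $j\in L_1\cup\dots\cup L_M$. A second use of Lemma \ref{l:james} gives $d_1,\dots,d_M\in[0,1]$ and an index $l$ with $d_l=1$ such that
$$
z=\sum_{i=1}^Md_ix_{L_i}\quad\text{satisfies}\quad\|z\|<\frac1{2K^2R}.
$$
Choose an interval $J\subset L_l$ with $\|x_J\|>1/2$. Then $x_J=P_{\pi(J)}z$, and the coefficients of $z$ on $\pi(J)$ have moduli in $[\alpha,R\alpha]$. Lemma \ref{l:trunc} c) yields $\|x_J\|\le K^2R\|z\|<1/2$, again a contradiction.
\end{proof}

A standard iteration turns the factor $1/2$ into a power decay.

\begin{proof}[Proof of Theorem \ref{t:variation}]
We claim that among any $N^d$ disjoint subintervals of an interval $I$ there is one with $\rho\le2^{-d}\rho(I)$. This is clear for $d=0$. For $d\ge1$, split the family into $N$ consecutive groups of $N^{d-1}$ members. The smallest intervals containing these groups are disjoint, so one of them has $\rho\le\rho(I)/2$ by Proposition \ref{p:halving}. The induction hypothesis applies inside that interval.

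Now take finitely many disjoint intervals, and an interval $I$ containing all of them. Let $\rho_1\ge\rho_2\ge\cdots$ be the values of $\rho$ on these intervals, and put $q=2\log_2N\ge2$. The claim, with $d=\lfloor\log_Nj\rfloor$, gives
$$
\rho_j\le2^{-d}\rho(I)\le2j^{-2/q}K\|x\| .
$$
Thus $(\sum_j\rho_j^q)^{1/q}\le2\big(\sum_jj^{-2}\big)^{1/2}K\|x\|\le3K\|x\|$. The nonzero differences in \eqref{e:var} are the vectors $x_J$ for a family of disjoint intervals $J$, and $\|x_J\|\le\rho(J)$. This proves \eqref{e:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lorentz}]
a) For $k\in\mathbb Z$, let $E_k=\{n:2^k<|e_n^*(x)|\le2^{k+1}\}$ and $u_k=2^k\kappa(E_k)$. Lemma \ref{l:trunc} b), applied to $P_{E_k}x$, shows that $u_k\le4K^2\|P_{E_k}x\|$. The nonzero vectors $P_{E_k}x$ are successive differences of greedy sums, so \eqref{e:var} gives $\|(u_k)\|_{\ell_q}\le4K^2C\|x\|$. For $2^k\le t\le2^{k+1}$ we have $\Lambda_t(x)\subset\bigcup_{j\ge k}E_j$, whence
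$$
t\,\kappa(\Lambda_t(x))\le2\sum_{j\ge k}2^{k-j}u_j .
$$
Each of these ranges of $t$ has measure $\log2<1$ for $dt/t$. By Minkowski's inequality, $\|x\|_{(q)}\le4\|(u_k)\|_{\ell_q}$.

b) The sequence $(\tau_n)$ is nondecreasing, $\tau_0=0$, and $0<\tau_n\le\kappa(A_n(x))$ for $n\ge1$. Also, $\Lambda_t(x)=A_{m(t)}(x)$ with $m(t)=|\Lambda_t(x)|$. Therefore
$$
\sum_nb_n^q\tau_n^{q-1}(\tau_n-\tau_{n-1})\le\sum_n(\tau_n^q-\tau_{n-1}^q)\int_0^{b_n}qt^{q-1}\,dt
=q\int_0^\infty t^{q-1}\tau_{m(t)}^q\,dt\le q\|x\|_{(q)}^q .
$$
For the last assertion, take $w\equiv1$ and use Theorem \ref{t:variation}.
\end{proof}

\begin{rem}
There is a matching upper estimate. By \cite[Theorem 2.3]{ABW}, given a superreflexive $\X$ and $K$, there is $r>1$ such that $\|\sum y_n\|\lesssim(\sum\|y_n\|^r)^{1/r}$ for all finite sequences with
$$
\Big\|\sum_{n=j}^ky_n\Big\|\le K\Big\|\sum_{n=j}^ky_n-\sum_{n=k+1}^my_n\Big\|,\qquad j\le k\le m .
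$$
The vectors $P_{E_k}x$, listed by decreasing $k$, satisfy this condition. Moreover, $\|P_{E_k}x\|\le4t\,\kappa(\Lambda_t(x))$ for $2^{k-1}\le t\le2^k$. Since the greedy sums converge to $x$, we get
$$
\|x\|_{(q)}\lesssim\|x\|\lesssim\|x\|_{(r)},\qquad x\in\X .
$$
Both bounds depend only on the moduli of the coefficients. At $x=\one_{\varepsilon A}$ both are constant multiples of $\kappa(A)$, so they are sharp on every indicator sum, however far the basis is from being democratic.
\end{rem}

\section{A weighted construction of quasi-greedy bases}\label{s:weighted}

The construction of \cite{DKK} starts from a symmetric basis, cut into blocks whose cardinalities grow quickly. We drop the symmetry, and we impose the growth condition on the weights of the blocks.

Let $(f_n)_{n\in\sigma}$ be an unconditional basis of a space $\Y$, and let $(z_i)$ be a Schauder basis of a space $\W$. The index $i$ runs over $\{1,\dots,k\}$ or over $\N$. Let $(\sigma_i)$ be a partition of $\sigma$ into nonempty finite sets, called blocks. Fix $1<s<\infty$ and a weight $w$ on $\sigma$ which is constant on each block, and define
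$$
\lambda_i=w(\sigma_i)^{1/s},\qquad v_i=\frac1{\lambda_i}\sum_{n\in\sigma_i}f_n,\qquad
v_i^*=\frac{\lambda_i}{|\sigma_i|}\sum_{n\in\sigma_i}f_n^*,\qquad Vy=\sum_iv_i^*(y)v_i .
$$
So $V$ is the projection which averages the coefficients over each block. We assume that, for some $\Gamma\ge1$,
\begin{enumerate}
\item[W1)] $\|V\|\le\Gamma$, $\|v_i\|\le\Gamma$, and $\|\sum a_n'f_n\|\le\Gamma\|\sum a_nf_n\|$ whenever $|a_n'|\le|a_n|$ for all $n$;
\item[W2)] $\big(\sum_{n\in\sigma_i}w_n|a_n|^s\big)^{1/s}\le\Gamma\big\|\sum_{n\in\sigma_i}a_nf_n\big\|$ for all $i$ and all scalars $(a_n)$;
\item[W3)] $\Gamma^{-1}\le\|z_i\|\le\Gamma$, and the basis constant of $(z_i)$ is at most $\Gamma$.
\end{enumerate}
For finitely supported $y\in\Y$, put
$$
Ty=\Big(y-Vy,\ \sum_iv_i^*(y)z_i\Big)\in\ker V\oplus_1\W,
$$
and let $e_n=Tf_n$. The map $T$ is injective. Its range is dense, because it contains $Tv_i=(0,z_i)$ and all the vectors $(y-Vy,0)$. We call $(\lambda_i)$ \textbf{lacunary} if $\lambda_{i+1}\ge2\lambda_i$ for all $i$, or if $\lambda_{i+1}\le\lambda_i/2$ for all $i$.

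\begin{prop}\label{p:weighted}
There is a constant $C$, depending only on $\Gamma$ and $s$, such that
$$
\Big\|\sum_{n\in A}a_ne_n\Big\|\le C\Big\|\sum_{n\in\sigma}a_ne_n\Big\|
$$
for finitely supported $(a_n)$ in each of the following situations.
\begin{itemize}
\item[a)] The set $A$ is contained in one block, or is a union of consecutive blocks.
\item[b)] The sequence $(\lambda_i)$ is lacunary and, for some $t>0$, we have $|a_n|\ge t$ for $n\in A$ and $|a_n|\le\Gamma t$ for $n\notin A$.
\end{itemize}
In particular, $(e_n)$, listed block by block, is a Schauder basis of $\ker V\oplus_1\W$.
\end{prop}

\begin{proof}
All implicit constants depend only on $\Gamma$ and $s$. For $g\in\Y$, write $g_A=\sum_{n\in A}f_n^*(g)f_n$. If $g$ is finitely supported, then W1) and W3) give
\begin{equation}\label{e:T}
\|Tg\|\lesssim\|g\|+\sum_i|v_i^*(g)| .
\end{equation}
Since $w_n=\lambda_i^s/|\sigma_i|$ on $\sigma_i$, H\"older's inequality and W2) give $|v_i^*(g)|\le\Gamma\|g_{\sigma_i}\|$. Hence
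\begin{equation}\label{e:oneblock}
\|Tg\|\lesssim\|g\|\quad\text{if $g$ is supported in one block.}
\end{equation}

Let $y=\sum a_nf_n$, $u=y-Vy$ and $c_i=v_i^*(y)$. We assume that $\|Ty\|=1$, and we must bound $\|Ty_A\|$. By W1) and W3),
\begin{equation}\label{e:basic}
\|u\|\le1,\qquad|c_i|\le2\Gamma^2,\qquad\|y_{\sigma_i}\|=\|u_{\sigma_i}+c_iv_i\|\lesssim1 .
\end{equation}

a) If $A\subset\sigma_i$, then $\|Ty_A\|\lesssim\|y_A\|\lesssim\|y_{\sigma_i}\|\lesssim1$. If $A=\bigcup_{i\in J}\sigma_i$ for an interval $J$, then $Ty_A=(u_A,\sum_{i\in J}c_iz_i)$, and this vector has norm at most $2\Gamma$.

b) Let $J=\{i:t\lambda_i\le4\Gamma^2\}$ and $B=\bigcup_{i\in J}\sigma_i$. By lacunarity, $J$ is an interval, possibly empty, and
\begin{equation}\label{e:geom}
\sum_{i\in J}t\lambda_i\lesssim1,\qquad\sum_{i\notin J}(t\lambda_i)^{1-s}\lesssim1 .
\end{equation}
Write $y_A=y_B-y_{B\setminus A}+y_{A\setminus B}$. Part a) gives $\|Ty_B\|\lesssim1$.

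The coefficients outside $A$ have modulus at most $\Gamma t$, so $\|y_{\sigma_i\setminus A}\|\lesssim t\|\lambda_iv_i\|\lesssim t\lambda_i$. Summing over $i\in J$ and using \eqref{e:oneblock} and \eqref{e:geom}, we get $\|Ty_{B\setminus A}\|\lesssim1$.

Finally, let $i\notin J$ and $n\in A\cap\sigma_i$. Then $f_n^*(u)=a_n-c_i/\lambda_i$, and $|c_i|/\lambda_i\le t/2\le|a_n|/2$. Thus $|a_n|\le2|f_n^*(u)|$ on $A\setminus B$, and $\|y_{A\setminus B}\|\le2\Gamma$. Moreover, for $i\notin J$, W2) and \eqref{e:basic} give
$$
|v_i^*(y_{A\setminus B})|\le\frac{\lambda_i}{|\sigma_i|}\,t^{1-s}\sum_{n\in\sigma_i}|a_n|^s
=(t\lambda_i)^{1-s}\sum_{n\in\sigma_i}w_n|a_n|^s\lesssim(t\lambda_i)^{1-s}.
$$
By \eqref{e:T} and \eqref{e:geom}, $\|Ty_{A\setminus B}\|\lesssim1$.
\end{proof}

\begin{ex}\label{ex:RW}
The Rosenthal--Woo spaces show what is gained by the weight. Let $2<p<\infty$ and $0<w_n\le1$, and give $\Y$ the norm
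$$
\max\Big\{\Big(\sum|a_n|^p\Big)^{1/p},\ \Big(\sum w_n|a_n|^2\Big)^{1/2}\Big\}.
$$
Conditions W1) and W2) hold with $s=2$ and $\Gamma=1$ whenever $|\sigma_i|^{1/p}\le\lambda_i\le|\sigma_i|^{1/2}$. Observe that
$$
\sum_{n\in\sigma_i}e_n=\lambda_i\,(0,z_i),\qquad\sum_{n\in\sigma_i}e_n^*=\frac{|\sigma_i|}{\lambda_i}\,(0,z_i^*).
$$
Given $k$, we may take $|\sigma_i|=2^{-i}D^2$ and $\lambda_i=2^{-i}D$ for $i\le k$, where $D$ is a large power of $2$. Then $(\lambda_i)$ is lacunary, while $|\sigma_i|/\lambda_i$ is constant. The basis is therefore quasi-greedy with a constant independent of $k$, but in the dual basis every sum $\sum\pm z_i^*$ has coefficients of constant modulus. Section \ref{s:Lp} reproduces this effect inside $L_p$, on both sides of $p=2$.
\end{ex}

The constant weight is enough for Theorem \ref{t:char}. A similar argument was used in \cite{AAW} to characterize superreflexivity through conditionality constants.

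\begin{proof}[Proof of Theorem \ref{t:char}]
A space crudely finitely representable in a superreflexive space is superreflexive. So a) $\Rightarrow$ b) follows from Theorem \ref{t:variation}, and b) $\Rightarrow$ c) from Theorem \ref{t:lorentz}.

Suppose that a) fails, so that some nonreflexive space is finitely representable in $\X$. By \cite{Pel,Sin}, every nonreflexive space contains a Schauder basic sequence $(z_i)_{i\ge1}$ with
$$
\inf_i\|z_i\|>0,\qquad\sup_k\Big\|\sum_{i=1}^kz_i\Big\|<\infty .
$$
Let $\W$ be its closed span. Then $\ell_2\oplus_1\W$ is crudely finitely representable in $\X$. Indeed, for each finite-dimensional $F\subset\X$ there is a subspace $\X_0$ of finite codimension with $\|f\|\le2\|f+g\|$ for $f\in F$ and $g\in\X_0$, and Dvoretzky's theorem applies to $\X_0$.

Use the construction with $\Y=\ell_2$, $s=2$, $w\equiv1$ and $|\sigma_i|=4^i$. Then $\lambda_i=2^i$, and $\ker V$ is a Hilbert space. Let $A$ be finite, $y=\sum_{n\in A}\varepsilon_nf_n$ and $c_i=v_i^*(y)$. We have $|c_i|\le\min\{2^i,2^{-i}|A|\}$, so $\sum_i|c_i|\le4|A|^{1/2}$. By \eqref{e:T}, $\|\one_{\varepsilon A}\|\lesssim|A|^{1/2}$. On the other hand, $|c_i|\lesssim\|\one_{\varepsilon A}\|$ by \eqref{e:basic}, and so
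$$
|A|=\|y-Vy\|^2+\sum_i|c_i|^2\lesssim|A|^{1/2}\|\one_{\varepsilon A}\| .
$$
Hence $(e_n)$ is semi-normalized and $\varphi_l(m)\approx m^{1/2}$. By Proposition \ref{p:weighted}, it is a quasi-greedy Schauder basis of $\ker V\oplus_1\W$.

The vectors $x_k=\sum_{i\le k}2^{-i}\sum_{n\in\sigma_i}e_n=(0,\sum_{i\le k}z_i)$ form a bounded sequence. The rearranged coefficients of $x_k$ satisfy $b_n\approx n^{-1/2}$ for $n\le4^k$. For every $q<\infty$, therefore,
$$
\big\|(e_n^*(x_k))_n\big\|_{d_q(\varphi_l)}^q\gtrsim\sum_{n=1}^{4^k}\frac{\varphi_l(n)-\varphi_l(n-1)}{\varphi_l(n)} .
$$
As $\varphi_l$ is nondecreasing and unbounded, the right side tends to infinity with $k$. So c) fails.
\end{proof}

\section{Duality and orthonormal systems in $L_p$}\label{s:Lp}

Here $L_p=L_p[0,1]$, and all exponents lie in $(1,\infty)$.

\begin{defn}
A basis $\B$ is \textbf{unconditional for constant coefficients} if there is $C$ such that $\|\one_{\varepsilon A}\|\le C\|\one_{\eta A}\|$ for all finite $A$ and all unimodular $\varepsilon,\eta$. We write $C_{cc}(\B)$ for the smallest such $C$.
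\end{defn}

Every quasi-greedy basis has this property; see \cite{Woj} or Lemma \ref{l:trunc} b).

\begin{defn}
An orthonormal system $\Phi=(\phi_n)$ is \textbf{admissible} if it is a Schauder basis of $L_p$ for every $p$. We then put $\Phi_p=(\phi_n/\|\phi_n\|_p)$ and
$$
Q(\Phi)=\{p\in(1,\infty):\Phi_p\text{ is quasi-greedy in }L_p\}.
$$
\end{defn}

For the Haar system $Q(\Phi)=(1,\infty)$, and the same holds for the uniformly bounded system constructed by M. Nielsen \cite{Nie}. For the Walsh system $Q(\Phi)=\{2\}$. If quasi-greediness is replaced by unconditionality, the corresponding set is always an interval invariant under $p\mapsto p'$, by duality and the Riesz--Thorin theorem. Neither restriction applies to $Q(\Phi)$.

\begin{thm}\label{t:exponents}
A set $Q\subset(1,\infty)$ equals $Q(\Phi)$ for some admissible system $\Phi$ if and only if $Q$ is an $F_\sigma$ set and $2\in Q$. In that case, $\Phi$ can be chosen so that $\Phi_p$ fails to be unconditional for constant coefficients for every $p\notin Q$.
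\end{thm}

For instance, $Q(\Phi)$ may be $[2,\infty)$, or $\{2,4\}$, or the set of rationals greater than $1$.

\begin{thm}\label{t:dual}
Let $1<p<\infty$, $p\ne2$, and let $\X$ be a space with a Schauder basis and a complemented subspace isomorphic to $\ell_p$; for example, $\X=\ell_p$ or $\X=L_p$. Then $\X$ has a quasi-greedy Schauder basis whose dual basis is not unconditional for constant coefficients, and hence is not quasi-greedy.
\end{thm}

Let $\D_\ell$, $\ell\ge0$, be the family of dyadic subintervals of $[0,1)$ of length $2^{-\ell}$, and let $\St_\ell$ be the span of their indicator functions $\chi_I$. Let $h_I$ be the Haar function equal to $1$ on the left half of $I$ and to $-1$ on the right half, and let $r_\ell=\sum_{I\in\D_\ell}h_I$ be the Rademacher functions.

Both theorems rest on the next proposition. It provides systems which behave badly near one prescribed exponent and well away from it.

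\begin{prop}\label{p:piece}
There are constants $C_p$, $1<p<\infty$, with the following property. Given $j,L\in\N$ and $p_0\in(1,\infty)$, there are an admissible system $\Psi$ and an integer $N$ such that the system $\Psi^0$ of the first $2^N$ members of $\Psi$ spans $\St_N$, and:
\begin{itemize}
\item[a)] For every $p$, the basis constant of $\Psi$ in $L_p$ is at most $C_p$, and all its coordinate projections have norm at most $4^jC_p$.
\item[b)] If $|1/p-1/p_0|\ge2/L$, then $\Psi_p$ is $C_p$-quasi-greedy.
\item[c)] $C_{cc}(\Psi_p)>\frac12\,4^{j|1/2-1/p|}$ for all $p$ in an open neighborhood of $p_0$.
\item[d)] The dual basis of $\Psi^0_{p_0'}$ satisfies $C_{cc}>\frac12\,4^{j|1/2-1/p_0|}$.
\end{itemize}
\end{prop}

\begin{proof}
As in \cite{KO,Woj,Nie}, we spread each Walsh function over a long block by means of a unitary map. Our blocks consist of localized Rademacher functions, and the two parameters of a block let us control its weight as a function of $p$.

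\smallskip
\underline{The system:} Put $k=4^j$, and let $W_1,\dots,W_k$ be the first $k$ Walsh functions in Paley's order. They are the products of the subsets of $\{r_0,\dots,r_{2j-1}\}$, and they form an orthonormal basis of $\St_{2j}$. For $1\le i\le k$, set
$$
d_i=2j+iL,\qquad M_i=\big\lceil M\,2^{-2d_i/p_0}\big\rceil ,
$$
where $M\ge2^{2d_k/p_0}$ will be chosen at the end. Take pairwise disjoint sets $\Delta_1,\dots,\Delta_k$ of integers not smaller than $d_k$, with $|\Delta_i|=M_i$, and take $N$ larger than all their elements. Let $\sigma_i=\Delta_i\times\D_{d_i}$ and $\sigma=\bigcup_i\sigma_i$. For $n=(\ell,I)\in\sigma_i$, define
$$
g_n=|I|^{-1/2}r_\ell\chi_I,\qquad\psi_n=g_n+|\sigma_i|^{-1/2}(W_i-v_i),
$$
where
$$
v_i=|\sigma_i|^{-1/2}\sum_{n\in\sigma_i}g_n=M_i^{-1/2}\sum_{\ell\in\Delta_i}r_\ell .
$$

Consider the system $\mathcal U_d$ of Lemma \ref{l:packets}, with $d(\ell)=d_i$ for $\ell\in\Delta_i$ and $d(\ell)=\ell$ for all other $\ell$. After normalization in $L_2$, it consists of a basis of $\St_{2j}$, the functions $g_n$, and a remaining family $\mathcal R$. Thus $\{g_n\}\cup\{W_i\}\cup\mathcal R$ is an orthonormal basis of $L_2$. Apply the unitary map which exchanges $v_i$ and $W_i$ for each $i$ and fixes the orthogonal complement of these $2k$ functions. We obtain the orthonormal basis
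$$
\Psi=\{\psi_n\}\cup\{v_i\}\cup\mathcal R .
$$
We list first the $\psi_n$, block by block, then the $v_i$, and then $\mathcal R$ by increasing $\ell$. The first $2^N$ members span $\St_N$, and the whole system spans the dyadic step functions.

\smallskip
\underline{Reduction to Proposition \ref{p:weighted}:} Fix $p$. From now on, implicit constants depend only on $p$. Let $\Y$ be the span of the $g_n$ and let $\W=\St_{2j}$, both with the norm of $L_p$. By Lemma \ref{l:packets}, the orthogonal projections onto $\Y$ and $\W$ have norm $\lesssim1$ on $L_p$. The same is true of the orthogonal projection $V$ onto the span of the $v_i$, since by Khintchine's inequality the norms of $L_p$, $L_2$ and $L_{p'}$ are equivalent on that span. Hence, with constants depending only on $p$,
\begin{equation}\label{e:decomp}
L_p=(\Y\cap\ker V)\oplus\W\oplus\overline{\operatorname{span}}\big(\{v_i\}\cup\mathcal R\big).
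\end{equation}
The $\psi_n$ span the first two summands. The members of $\{v_i\}\cup\mathcal R$ have disjoint supports with respect to $\mathcal U_d$, so they form an unconditional basis of the third summand with constant $\lesssim1$. It therefore suffices to prove a) and b) for $(\psi_n)_{n\in\sigma}$.

For $n\in\sigma_i$, put
$$
f_n=\frac{g_n}{\|g_n\|_p},\qquad s=\min\{p,2\},\qquad\lambda_i=\lambda_i(p)=M_i^{1/2}2^{d_i/p},\qquad w_n=\frac{\lambda_i^s}{|\sigma_i|}.
$$
Since $f_n=2^{d_i/p}r_\ell\chi_I$ and $|\sigma_i|=M_i2^{d_i}$, we have $\sum_{n\in\sigma_i}f_n=\lambda_iv_i$ and $\int f_nv_i=\lambda_i/|\sigma_i|$. So $v_i$ and $V|_\Y$ agree with the objects of Section \ref{s:weighted}, and W1) holds with $\Gamma\lesssim1$.

On each $I\in\D_{d_i}$, the functions $r_\ell$, $\ell\in\Delta_i$, are independent random signs. By Khintchine's and H\"older's inequalities,
\begin{align*}
\Big\|\sum_{n\in\sigma_i}a_nf_n\Big\|_p
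&\approx\lambda_i\Big(2^{-d_i}\sum_{I\in\D_{d_i}}\Big(\frac1{M_i}\sum_{\ell\in\Delta_i}|a_{\ell,I}|^2\Big)^{p/2}\Big)^{1/p}\\
&\ge\lambda_i\Big(\frac1{|\sigma_i|}\sum_{n\in\sigma_i}|a_n|^s\Big)^{1/s}=\Big(\sum_{n\in\sigma_i}w_n|a_n|^s\Big)^{1/s},
\end{align*}
which is W2). Condition W3) holds for $z_i=W_i$, because the Walsh system is a Schauder basis of $L_p$ \cite{Pal}. By \eqref{e:decomp}, the map $(u,z)\mapsto u+z$ embeds $(\Y\cap\ker V)\oplus_1\W$ into $L_p$ with distortion $\lesssim1$. It takes $e_n=Tf_n$ to
\begin{equation}\label{e:en}
f_n+\frac{\lambda_i}{|\sigma_i|}(W_i-v_i)=\frac{\psi_n}{\|g_n\|_p}.
\end{equation}
There are $4^j$ blocks, so a) follows from Proposition \ref{p:weighted} a). In particular, $\Psi$ is admissible.

\smallskip
\underline{Normalization:} The number $\gamma_i(p)=\|\psi_n\|_p/\|g_n\|_p$ is the same for all $n=(\ell,I)\in\sigma_i$. Indeed, on each $I'\in\D_{d_i}$ the function $W_i$ is a constant sign and the Rademacher functions involved are independent random signs. So the distribution of $|\psi_n|$ on $I'$ depends only on $i$ and on whether $I'=I$. By \eqref{e:en},
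\begin{equation}\label{e:gamma}
|\gamma_i(p)-1|\le\frac{\lambda_i}{|\sigma_i|}\|W_i-v_i\|_p\lesssim M_i^{-1/2}.
\end{equation}
Also $\gamma_i(p)\gamma_i(p')\ge1$, since $\|g_n\|_p\|g_n\|_{p'}=1=\|\psi_n\|_2^2$. Using \eqref{e:gamma} for both $p$ and $p'$, we conclude that $\gamma_i(p)\approx1$.

\smallskip
\underline{Quasi-greediness:} We have $M2^{-2d_i/p_0}\le M_i\le2M2^{-2d_i/p_0}$. Hence $\lambda_{i+1}/\lambda_i$ differs from $2^{L(1/p-1/p_0)}$ by a factor between $2^{-1/2}$ and $2^{1/2}$. If $|1/p-1/p_0|\ge2/L$, it follows that $(\lambda_i)$ is lacunary.

Let $A$ be a greedy set of $x=\sum a_n\psi_n/\|g_n\|_p$ with respect to $(\psi_n/\|\psi_n\|_p)$. The coefficients of $x$ in the latter basis are $\gamma_i(p)a_n$. If $A$ is empty or contains a zero coefficient, then $P_Ax$ is $0$ or $x$. Otherwise, since $\gamma_i(p)\approx1$, the hypothesis of Proposition \ref{p:weighted} b) holds with $\Gamma\lesssim1$. This proves b).

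\smallskip
\underline{Constant coefficients:} The dual of $\St_N\subset L_{p_0'}$ is isometrically $\St_N\subset L_{p_0}$, and the functional biorthogonal to $\psi_n/\|\psi_n\|_{p_0'}$ is $\|\psi_n\|_{p_0'}\psi_n$. From $\sum_{n\in\sigma_i}\psi_n=|\sigma_i|^{1/2}W_i$ we get
\begin{equation}\label{e:blocksums}
\sum_{n\in\sigma_i}\frac{\psi_n}{\|\psi_n\|_p}=\frac{\lambda_i(p)}{\gamma_i(p)}\,W_i,\qquad
\sum_{n\in\sigma_i}\|\psi_n\|_{p_0'}\psi_n=\lambda_i(p_0)\gamma_i(p_0')\,W_i .
\end{equation}
Let $M\to\infty$, with $j$, $L$ and $p_0$ fixed. Then $M^{-1/2}\lambda_i(p_0)\to1$, while $\gamma_i(p_0)\to1$ and $\gamma_i(p_0')\to1$ by \eqref{e:gamma}. So, at $p=p_0$, both sums in \eqref{e:blocksums}, divided by $M^{1/2}$, tend to $W_i$.

Each of the functions
$$
\prod_{\ell=0}^{2j-1}(1+r_\ell)\qquad\text{and}\qquad\prod_{m=0}^{j-1}(1+r_{2m}+r_{2m+1}-r_{2m}r_{2m+1})
$$
has the form $\sum_{i=1}^k\pm W_i$. The first equals $k\chi_{[0,1/k)}$, and the second has constant modulus $k^{1/2}$. The ratio of the larger of their $L_p$ norms to the smaller is thus $k^{|1/2-1/p|}$. Use these two choices of signs on the blocks $\sigma_i$. For $M$ large we obtain d), and also the inequality of c) at $p=p_0$. Fix such an $M$. The two norms which witness that inequality depend continuously on $p$, so it persists near $p_0$.
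\end{proof}

We shall join these systems by means of a simple observation. Take a Schauder basis in each summand of an $\ell_p$-sum, and enumerate their union so that the order of each basis is preserved. Coordinate projections act on the summands separately, and a slice of a vector restricts to a slice of each of its components. Hence the basis constant and the quasi-greedy constant of the union are the suprema of those of the pieces.

\begin{proof}[Proof of Theorem \ref{t:exponents}]
Let $\Phi$ be admissible. Clearly $2\in Q(\Phi)$. For a finitely supported $(a_n)$, the function $p\mapsto\big\|\sum a_n\phi_n/\|\phi_n\|_p\big\|_p$ is continuous, and the slices depend only on $(a_n)$. So, for each $K\in\N$, the set of those $p$ for which $\Phi_p$ is $K$-quasi-greedy is closed in $(1,\infty)$. Therefore $Q(\Phi)$ is an $F_\sigma$ set.

Conversely, write $Q=\bigcup_{j\ge1}Q_j$ with compact sets $Q_1\subset Q_2\subset\cdots$ and $2\in Q_1$. For each $j$ and each $p_0\in(1,\infty)\setminus Q_j$, choose $L$ so that $|1/p-1/p_0|\ge2/L$ for all $p\in Q_j$, and apply Proposition \ref{p:piece}. For fixed $j$, countably many of the neighborhoods in part c) cover $(1,\infty)\setminus Q_j$. Keep the corresponding systems, and say that they have level $j$.

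Enumerate the systems of all levels as $\Psi^{(1)},\Psi^{(2)},\dots$. Transfer $\Psi^{(\nu)}$ to $[2^{-\nu},2^{1-\nu})$ by an affine change of variable, normalize it in $L_2$, and let $\Phi$ be the union of the resulting systems, enumerated as above. For each $p$, the system $\Phi_p$ is isometrically equivalent to the $\ell_p$-sum of the systems $\Psi^{(\nu)}_p$. By part a), $\Phi$ is admissible.

Let $p\in Q$, say $p\in Q_{j_0}$. The systems of level $j\ge j_0$ are $C_p$-quasi-greedy by part b), and those of level $j<j_0$ are $4^{j_0}C_p$-quasi-greedy by part a). So $p\in Q(\Phi)$.

Let $p\notin Q$. Then $p\ne2$, and for every $j$ some system of level $j$ shows that $C_{cc}(\Phi_p)>\frac12\,4^{j|1/2-1/p|}$. So $\Phi_p$ is not unconditional for constant coefficients, and $p\notin Q(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}]
Take $p_0=p'$ and an integer $L\ge2/|1/p-1/p'|$. For each $j$, Proposition \ref{p:piece} gives a basis $\Psi^0_p$ of a space isometric to $\ell_p^{2^N}$. Its basis constant and its quasi-greedy constant are at most $C_p$, while its dual basis has $C_{cc}>\frac12\,4^{j|1/2-1/p|}$. The union of these bases over $j$ is a quasi-greedy Schauder basis $\B_1$ of $\ell_p$ whose dual basis is not unconditional for constant coefficients.

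By \cite{DKK}, a space with a Schauder basis has an almost-greedy Schauder basis as soon as it has a complemented subspace of finite cotype with a symmetric basis. So $\X$ has a quasi-greedy Schauder basis $\B_2$. Since $\ell_p$ is complemented in $\X$ and isomorphic to its square, $\X$ is isomorphic to $\ell_p\oplus_p\X$. The union of $\B_1$ and $\B_2$ has the required properties.
\end{proof}

\section{Questions}\label{s:questions}
\begin{itemize}
\item The exponent in Theorem \ref{t:variation} must depend on $K$, even in Hilbert space (see the remarks after \cite[Theorem 1.1]{ABW}). How fast does the best exponent grow with $K$ in $L_p$?
\item In which superreflexive spaces does every quasi-greedy basis have a quasi-greedy dual basis?
\item If a superreflexive space has a quasi-greedy Schauder basis, must its dual space have one?
\end{itemize}

\section{Appendix}\label{s:appendix}

We prove here the three auxiliary lemmas, each a variant of a known result. The first is the truncation lemma from the Appendix of \cite{BDKOW} (see also \cite{BBG,DKKT}), adapted to slices.

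\begin{lem}\label{l:trunc}
Let $\B$ be $K$-quasi-greedy, $x\in\X$ and $t>0$. Suppose that $|e_n^*(x)|\ge t$ for all $n\in A$, and put $\varepsilon_n=e_n^*(x)/|e_n^*(x)|$ for $n\in\supp(x)$.
\begin{itemize}
\item[a)] $t\,\|\sum_{n\in A}c_n\varepsilon_ne_n\|\le K^2\|x\|$ for all $c_n\in[0,1]$.
\item[b)] $t\,\kappa(A)\le4K^2\|x\|$.
\item[c)] If also $|e_n^*(x)|\le Rt$ for all $n\in A$, then $\|P_Ax\|\le K^2R\|x\|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B=\{n:|e_n^*(x)|\ge t\}$. For $0<u<1$, the set $E(u)=\{n:t\le|e_n^*(x)|\le t/u\}$ is a slice of $x$. Comparing coefficients, we see that
$$
t\,\one_{\varepsilon B}=\int_0^1P_{E(u)}x\,du .
$$
So $t\|\one_{\varepsilon B}\|\le K\|x\|$. Every $D\subset B$ is a greedy set of $\one_{\varepsilon B}$, whence $t\|\one_{\varepsilon D}\|\le K^2\|x\|$. Part a) follows by convexity. For b), write each scalar of modulus at most one as $\varepsilon_n(c_n^{(1)}-c_n^{(2)}+ic_n^{(3)}-ic_n^{(4)})$ with $c_n^{(l)}\in[0,1]$. For c), take $c_n=|e_n^*(x)|/(Rt)$ in a).
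\end{proof}

The second lemma restates a criterion of James \cite{J1}.

\begin{lem}\label{l:james}
Let $\X$ be superreflexive and $\theta>0$. There is $n=n(\theta)\in\N$ with the following property. If $h_1,\dots,h_n\in\X$ and $\|\sum_{i\le j}h_i\|\le1$ for all $j\le n$, then there are $c_1,\dots,c_n\in[0,1]$ with $\max_ic_i=1$ and $\|\sum_ic_ih_i\|<\theta$.
\end{lem}

\begin{proof}
Suppose that for each $n$ there is a counterexample $(h_i^n)_{i\le n}$. Put $y_j^n=\sum_{i\le j}h_i^n$ for $j\le n$, and $y_j^n=0$ for $j>n$. The vectors $y_j=(y_j^n)_n$ form a bounded sequence in an ultrapower of $\X$ along a free ultrafilter on $\N$. That ultrapower is reflexive, so $(y_j)$ has a weak cluster point $y$. By Mazur's theorem, there are $k\le m$ and convex combinations $\sum_{j<k}\alpha_jy_j$ and $\sum_{j=k}^m\beta_jy_j$, each at distance less than $\theta/2$ from $y$. Hence, for some $n\ge m$,
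$$
\Big\|\sum_{j=k}^m\beta_jy_j^n-\sum_{j<k}\alpha_jy_j^n\Big\|<\theta .
$$
This vector equals $\sum_ic_ih_i^n$, where $c_i=1-\sum_{i\le j<k}\alpha_j$ for $i\le k$ and $c_i=\sum_{i\le j\le m}\beta_j$ for $i>k$. All $c_i$ lie in $[0,1]$ and $c_k=1$, contrary to the choice of $(h_i^n)$.
\end{proof}

The third lemma uses two classical inequalities for the dyadic conditional expectations $\E_j$. For $1<p<\infty$, a dyadic step function $F$ with values in a Hilbert space satisfies
\begin{equation}\label{e:burk}
\|F\|_p\approx\Big\|\Big(\|\E_0F\|^2+\sum_{j\ge0}\|\E_{j+1}F-\E_jF\|^2\Big)^{1/2}\Big\|_p
\end{equation}
(see \cite{Bur}). Also, for any integers $d(\ell)\ge0$, the map $(g_\ell)\mapsto(\E_{d(\ell)}g_\ell)$ is bounded on $L_p(\ell_2)$ (Stein's inequality \cite{Ste}). In both cases the constants depend only on $p$.

\begin{lem}\label{l:packets}
For each $\ell\ge0$, let $d(\ell)$ be an integer with $0\le d(\ell)\le\ell$. Let $\mathcal U_d$ consist of the constant $1$ and, for all $\ell\ge0$, the functions
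$$
r_\ell\chi_I\quad(I\in\D_{d(\ell)}),\qquad r_\ell h_I\quad(I\in\D_j,\ d(\ell)\le j<\ell).
$$
This system is orthogonal, and for each $N$ the constant and the functions with $\ell<N$ span $\St_N$. It is an unconditional basis of $L_p$, $1<p<\infty$, with a constant depending only on $p$.
\end{lem}

\begin{proof}
The orthogonal complement of $\St_\ell$ in $\St_{\ell+1}$ is $r_\ell\St_\ell$, and the functions $\chi_I$ and $h_I$ listed for $\ell$ form an orthogonal basis of $\St_\ell$. This gives the first two assertions.

Let $f=\sum_{u\in\mathcal U_d}a_uu$ be a finite sum, and write it as $f=c+\sum_\ell r_\ell g_\ell$ with $g_\ell\in\St_\ell$. Put $g_\ell'=\E_{d(\ell)}g_\ell$ and $g_\ell''=g_\ell-g_\ell'$. By \eqref{e:burk} for $f$, followed by Stein's inequality,
$$
\|f\|_p\approx|c|+\|(g_\ell)\|_{L_p(\ell_2)}\approx|c|+\|(g_\ell')\|_{L_p(\ell_2)}+\|(g_\ell'')\|_{L_p(\ell_2)} .
$$
Apply \eqref{e:burk} once more, to the $\ell_2$-valued function $(g_\ell'')$. Each of the functions $r_\ell g_\ell'$ and $r_\ell(\E_{j+1}-\E_j)g_\ell''$ is a sum of disjointly supported terms $a_uu$, and each term with $u\ne1$ occurs exactly once. Therefore
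$$
\|f\|_p\approx\Big\|\Big(\sum_u|a_uu|^2\Big)^{1/2}\Big\|_p ,
$$
and the right side is a nondecreasing function of each $|a_u|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAT} \textsc{F. Albiac, J. L. Ansorena, V. N. Temlyakov}, \textit{Twenty-five years of greedy bases}, arXiv:2405.20939 (2024).

\bibitem{AAW} \textsc{F. Albiac, J. L. Ansorena, P. Wojtaszczyk}, \textit{Conditional quasi-greedy bases in non-superreflexive Banach spaces}, Constr. Approx. \textbf{49} (2019), 103--122.

\bibitem{AK} \textsc{F. Albiac, N. J. Kalton}, \textit{Topics in Banach Space Theory}, second edition, Springer, 2016.

\bibitem{ABW} \textsc{J. L. Ansorena, G. Bello, P. Wojtaszczyk}, \textit{Lorentz spaces and embeddings induced by almost greedy bases in superreflexive Banach spaces}, Israel J. Math. \textbf{255} (2023), 621--644. Numbering as in arXiv:2105.09203.

\bibitem{BBG} \textsc{P. M. Bern\'a, \'O. Blasco, G. Garrig\'os}, \textit{Lebesgue inequalities for the greedy algorithm in general bases}, Rev. Mat. Complut. \textbf{30} (2017), 369--392.

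\bibitem{BDKOW} \textsc{P. M. Bern\'a, S. J. Dilworth, D. Kutzarova, T. Oikhberg, B. Wallis}, \textit{The weighted Property (A) and the greedy algorithm}, J. Approx. Theory \textbf{248} (2019), 105300. Sections as in the arXiv version of March 2018.

\bibitem{Bur} \textsc{D. L. Burkholder}, \textit{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque \textbf{157--158} (1988), 75--94.

\bibitem{DKK} \textsc{S. J. Dilworth, N. J. Kalton, D. Kutzarova}, \textit{On the existence of almost greedy bases in Banach spaces}, Studia Math. \textbf{159} (2003), 67--101.

\bibitem{DKKT} \textsc{S. J. Dilworth, N. J. Kalton, D. Kutzarova, V. N. Temlyakov}, \textit{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. \textbf{19} (2003), 575--597.

\bibitem{DM} \textsc{S. J. Dilworth, D. Mitra}, \textit{A conditional quasi-greedy basis of $\ell_1$}, Studia Math. \textbf{144} (2001), 95--100.

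\bibitem{GG} \textsc{V. I. Gurari\u{\i}, N. I. Gurari\u{\i}}, \textit{Bases in uniformly convex and uniformly smooth Banach spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 210--215.

\bibitem{J1} \textsc{R. C. James}, \textit{Some self-dual properties of normed linear spaces}, Ann. of Math. Studies \textbf{69} (1972), 159--175.

\bibitem{J2} \textsc{R. C. James}, \textit{Super-reflexive spaces with bases}, Pacific J. Math. \textbf{41} (1972), 409--419.

\bibitem{KPT} \textsc{G. Kerkyacharian, D. Picard, V. N. Temlyakov}, \textit{Some inequalities for the tensor product of greedy bases and weight-greedy bases}, East J. Approx. \textbf{12} (2006), 103--118.

\bibitem{KT} \textsc{S. V. Konyagin, V. N. Temlyakov}, \textit{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

\bibitem{KO} \textsc{S. Kostyukovsky, A. Olevskii}, \textit{Note on decreasing rearrangement of Fourier series}, J. Appl. Anal. \textbf{3} (1997), 137--142.

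\bibitem{Nie} \textsc{M. Nielsen}, \textit{An example of an almost greedy uniformly bounded orthonormal basis for $L_p([0,1])$}, J. Approx. Theory \textbf{149} (2007), 188--192.

\bibitem{Pal} \textsc{R. E. A. C. Paley}, \textit{A remarkable series of orthogonal functions (I)}, Proc. London Math. Soc. \textbf{34} (1932), 241--264.

\bibitem{Pel} \textsc{A. Pe{\l}czy\'nski}, \textit{A note on the paper of I. Singer ``Basic sequences and reflexivity of Banach spaces''}, Studia Math. \textbf{21} (1962), 371--374.

\bibitem{Sin} \textsc{I. Singer}, \textit{Basic sequences and reflexivity of Banach spaces}, Studia Math. \textbf{21} (1962), 351--369.

\bibitem{Ste} \textsc{E. M. Stein}, \textit{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Studies \textbf{63}, Princeton University Press, 1970.

\bibitem{Woj} \textsc{P. Wojtaszczyk}, \textit{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

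\end{thebibliography}
\end{document}
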